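\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bids}{\mathcal{B}}
\newcommand{\bid}{{\bm{b}}}
\newcommand{\db}{\bm{d}}
\newcommand{\eb}{\bm{e}}
\newcommand{\mb}{\bm{m}}
\newcommand{\pb}{\bm{p}}
\newcommand{\qb}{\bm{q}}
\newcommand{\rb}{\bm{r}}
\newcommand{\tb}{\bm{t}}
\newcommand{\xb}{\bm{x}}
\newcommand{\yb}{\bm{y}}
\newcommand{\zb}{\bm{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{Allocating by Tie-Breaking in\\ Strong-Substitutes Product-Mix Auctions}
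\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the allocation theorem of Baldwin, Goldberg, Klemperer and Lock: given market-clearing prices in a strong-substitutes product-mix auction, the supply can be divided efficiently so that every bidder obtains a bundle she demands.

For each bidder and each good, we minimise one submodular function. The minimum value is the quantity that the bidder receives, and the minimiser tells us how to break ties before moving on. Correctness rests on one identity with two cases. Our running time bound is smaller than the original one by a factor of the number of goods, and the same identity shows that the original algorithm shares this improvement.
\end{abstract}

\paragraph{Keywords:} product-mix auction, competitive equilibrium, strong substitutes, base polytope, submodular minimisation

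\section{Introduction}
\label{sec:intro}

This paper concerns the last stage of a product-mix auction \citep{Kle2010}, in which prices have been set and the supply must be shared out. There are $n$ goods, and each bidder in a set $J$ submits a list of bids. A bid states a value for each good, and asks for one unit of a good that gives it the greatest surplus. Bids may also have negative weight, in which case they cancel demand created by other bids.

The difficulty lies in the ties. A bid may be indifferent between several goods, and the way one tie is resolved restricts the way others can be, both within a list and across lists.

\begin{example}
\label{ex:intro}
We borrow the two bidders from Examples~1 and~2 of \citet{BGKL}. Writing the weight after the values, Alice bids $(6,6;+1)$ and $(0,4;+1)$, and Bob bids $(2,4;+1)$, $(4,2;+1)$, $(4,4;-1)$ and $(6,6;+1)$. The prices $(4,4)$ clear a supply of one unit of each good, and at these prices all six bids are tied. Alice would be content with the entire supply. She cannot have it, because every bundle that Bob demands contains at least one unit.
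\end{example}

The main theorem of \citet[Theorem~19]{BGKL} is that their algorithm \textsc{Allocate} solves this problem in time
\begin{equation}
\label{eq:old}
O\bigl(n^2|J|\,(\alpha(n)\,n|\bids|+T(n))\bigr).
\end{equation}
Here $\bids$ is the list of all bids, $\alpha$ is the inverse Ackermann function, and $T(n)$ is the cost of submodular function minimisation (SFM) on $n$ elements. Their algorithm combines three reduction procedures, and uses two auxiliary graphs to choose between them and to measure progress. The central step of their proof (Proposition~14) shows that the market still clears at nearby prices after one bidder's bids are shifted. It constructs local valuations from balanced polyhedral complexes, applies the existence theorem for competitive equilibrium, and analyses the inverses of the matrices that define regions of prices.

\paragraph{Our contributions.}
Theorem~\ref{thm:main} solves the same problem, under the same hypotheses, in time
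\[
O\bigl(n|J|\,(n|\bids|+T(n))\bigr).
\]
The algorithm is a single loop over pairs of a bidder and a good, and it stores only the set of goods between which each bid is still tied. Each pass gives the bidder as much of the good as possible, and breaks ties so that this quantity can never change again. The identity~\eqref{eq:key} shows that the market still clears afterwards.

The proof needs no graphs, valuations or perturbation estimates, and it does not assume that an integral allocation exists. Apart from elementary convexity, it uses only the classical greedy description of a base polytope, whose proof we include. It is complete at the end of Section~\ref{sec:main}. Since the original theorem is phrased as a statement about \textsc{Allocate}, Appendix~\ref{app:original} derives that statement too from our lemmas, with $n$ in place of $n^2$ in~\eqref{eq:old}.

\paragraph{Related work.}
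The closest work is \citet{BGKL}, and we know of no other proof of~\eqref{eq:old}. The idea of favouring one bidder on one good, and restoring market clearing by SFM, is theirs. Our step is a combinatorial form of their \textsc{ShiftProjectUnshift}. What we add is a direct proof that the step is safe, and the observation that the minimum value is already the quantity to allocate, which makes their other procedures unnecessary. \Citet{BBFK} describe the demand of a bid list as a Minkowski difference, and our Lemma~\ref{lem:demand} is a related description by inequalities.

The underlying polyhedral theory is classical. Lemma~\ref{lem:greedy} is due to \citet{Edm1970} and \citet{Sha1971}, the passage from convexity to submodularity in Lemma~\ref{lem:demand} follows \citet{Lov1983}, and Lemma~\ref{lem:face} is the standard description of a face of a base polytope \citep[see][]{Fuj2005}. The existence of an integral allocation, and the min--max relation in Lemma~\ref{lem:key}, can be deduced from the polymatroid intersection theorem of \citet{Edm1970} or the discrete separation theorem of \citet{Fra1982}. We use neither result, although fixing one coordinate at a time is in the spirit of inductive proofs of the latter.

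Other allocation algorithms work with oracles. Those of \citet{MT2003} and \citet{PLW} query the bidders' valuations. \Citet{ENPRVV} adapt the push-relabel method of \citet{FM2012} to the polymatroid sum problem, which includes ours, and make $O(n^3|J|)$ queries to an exchange oracle. Answering each query by SFM does not give~\eqref{eq:old}, which allows $O(n^2|J|)$ minimisations. We use $n|J|$.

\section{Preliminaries}
\label{sec:prelims}

The goods are $[n]=\{1,\dots,n\}$. A rejected bid is treated as receiving a further good $0$, whose price and value are zero, and we write $V=[n]\cup\{0\}$. For $X\subseteq V$, let $\eb^X$ be its characteristic vector, $\xb(X)=\sum_{i\in X}x_i$ and $X+i=X\cup\{i\}$. We abbreviate $\eb^{\{i\}}$ to $\eb^i$.

\subsection{Bids and the allocation problem}

The model is that of \citet{BGKL}. A \emph{bid} $\bid$ has an integer value $b_i$ for each good and a \emph{weight} $w(\bid)\in\{-1,+1\}$. At prices $\pb$ it \emph{demands} the goods in
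\[
I_\bid=\argmax_{i\in V}\,(b_i-p_i).
\]
Prices are \emph{non-marginal} for a list $\bids$ if each of its bids demands just one good $i(\bid)$. The list then demands the bundle $\sum_{\bid\in\bids}w(\bid)\eb^{i(\bid)}$. At general prices, its \emph{demand} $D_\bids(\pb)$ is the set of integer points in the convex hull of the bundles demanded at non-marginal prices arbitrarily near $\pb$. We keep coordinate $0$ in all bundles. This adds no information, since the coordinates of a demanded bundle sum to the total weight $w(\bids)$ of the list. The list is \emph{valid} if its indirect utility
\begin{equation}
\label{eq:utility}
f_\bids(\qb)=\sum_{\bid\in\bids}w(\bid)\max_{i\in V}\,(b_i-q_i)
\end{equation}
is a convex function of the prices $\qb$.

\begin{description}
\item[The allocation problem.] The input consists of a non-empty valid list $\bids^j$ for each $j\in J$, prices $\pb$, and a supply $\tb\in D_\bids(\pb)$, where $\bids$ is the concatenation of the lists. The task is to find bundles $\tb^j\in D_{\bids^j}(\pb)$ with $\sum_{j\in J}\tb^j=\tb$.
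\end{description}

\subsection{Base polytopes}

A set function $\rho$ is \emph{submodular} if $\rho(X)+\rho(Y)\ge\rho(X\cap Y)+\rho(X\cup Y)$ for all $X$ and $Y$. It can then be minimised in polynomial time \citep{GLS1981,Sch2000}. As in~\eqref{eq:old}, arithmetic has unit cost and $T(n)$ includes the time spent evaluating the function.

For a submodular function $\rho$ on the subsets of $V$ with $\rho(\emptyset)=0$, the \emph{base polytope} is
\[
P(\rho)=\{\xb\in\R^V \mid \xb(X)\le\rho(X)\text{ for all }X\subseteq V,\ \xb(V)=\rho(V)\}.
\]
Given an ordering $i_0,\dots,i_n$ of $V$, put $X_\ell=\{i_0,\dots,i_\ell\}$ and $X_{-1}=\emptyset$. The \emph{greedy vector} of the ordering has entries $x_{i_\ell}=\rho(X_\ell)-\rho(X_{\ell-1})$.

\begin{lemma}[\citealp{Edm1970,Sha1971}]
\label{lem:greedy}
$P(\rho)$ is the convex hull of the greedy vectors of $\rho$. Consequently, $P(\sum_k\rho_k)=\sum_kP(\rho_k)$ for any such functions $\rho_k$.
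\end{lemma}
\begin{proof}
A greedy vector $\xb$ has $x_{i_\ell}\le\rho(X\cap X_\ell)-\rho(X\cap X_{\ell-1})$ whenever $i_\ell\in X$, by submodularity. Summing over $X$ gives $\xb(X)\le\rho(X)$, so $\xb\in P(\rho)$. Now let $\db\in\R^V$, and order $V$ by non-increasing $d_i$. The expression
\[
\db\cdot\yb=d_{i_n}\yb(V)+\sum_{\ell<n}(d_{i_\ell}-d_{i_{\ell+1}})\,\yb(X_\ell)
\]
is maximised over $\yb\in P(\rho)$ by the greedy vector of this ordering. So no point of $P(\rho)$ can be separated from the convex hull of the greedy vectors.

In the second statement, `$\supseteq$' follows by adding inequalities. For `$\subseteq$', each greedy vector of $\sum_k\rho_k$ is a sum of greedy vectors of the $\rho_k$, and $\sum_kP(\rho_k)$ is convex.
\end{proof}

\subsection{Demand at fixed prices}

Fix $\pb$. To a list $\bids$ we associate the set function
\begin{equation}
\label{eq:rho}
\rho(X)=\sum_{\bid\in\bids\,:\,I_\bid\cap X\neq\emptyset}w(\bid).
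\end{equation}

\begin{lemma}
\label{lem:demand}
If $\bids$ is valid, then $\rho$ is submodular and $D_\bids(\pb)=P(\rho)\cap\Z^V$.
\end{lemma}
\begin{proof}
Adding $c$ to every coordinate of $\qb$ lowers~\eqref{eq:utility} by $c\,w(\bids)$, so $f_\bids$ remains convex if we allow $q_0\ne0$. For small $\db\in\R^V$ we have
\[
f_\bids(\pb-\db)=f_\bids(\pb)+\phi(\db),\qquad\text{where }\ \phi(\db)=\sum_{\bid\in\bids}w(\bid)\max_{i\in I_\bid}d_i .
\]
Thus $\phi$ is convex near $\bm 0$. It is also positively homogeneous, and hence subadditive. Checking the two equalities one bid at a time, we obtain
\begin{equation}
\label{eq:phi}
\rho(X\cap Y)+\rho(X\cup Y)=\phi(\eb^X+\eb^Y)\le\phi(\eb^X)+\phi(\eb^Y)=\rho(X)+\rho(Y).
\end{equation}

Next, let $\pb-\db$ be non-marginal prices with $\db$ small, and order $V$ by non-increasing $d_i$. Each bid demands the first good of $I_\bid$ in this ordering, so the list demands the greedy vector. Every ordering arises from arbitrarily small $\db$ with distinct entries and $d_0=0$. Lemma~\ref{lem:greedy} now gives the claim.
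\end{proof}

Let $\rho_k$ be the function~\eqref{eq:rho} for bidder $k$. A \emph{fractional allocation} is a family of real vectors $\yb^k\in P(\rho_k)$, $k\in J$, with sum $\tb$. Define the \emph{slack} of a set of goods by
\[
s(X)=\sum_{k\in J}\rho_k(X)-\tb(X).
\]
For any submodular functions $\rho_k$ with $\rho_k(\emptyset)=0$, the second part of Lemma~\ref{lem:greedy} says that
\begin{equation}
\label{eq:hall}
\text{a fractional allocation exists}\iff s\ge0\ \text{ and }\ s(V)=0 .
\end{equation}
Our input satisfies this condition, by Lemma~\ref{lem:demand} applied to the concatenated list, which is valid because a sum of convex functions is convex. The same lemma shows that our task is to find a fractional allocation with integer entries.

\section{Allocating the supply}
\label{sec:main}

To \emph{break a bidder's ties in favour of} $A\subseteq V$ is to replace $I_\bid$ by $I_\bid\cap A$ for each of her bids for which this intersection is non-empty. Algorithm~\ref{alg:tiebreak} does this repeatedly. The functions $\rho_k$, and with them the slack and the fractional allocations, always refer to the current sets $I_\bid$.

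\begin{algorithm}[htb]
\caption{\textsc{TieBreak}}
\label{alg:tiebreak}
\begin{algorithmic}[1]
\State Compute the set $I_\bid$ of every bid at prices $\pb$.
\ForAll{bidders $j\in J$ and goods $i\in[n]$}
  \State\label{line:sfm} Find a minimiser $S$ of $h(X)=\rho_j(X+i)+\sum_{k\ne j}\rho_k(X)-\tb(X)$ over $X\subseteq V\setminus\{i\}$.
  \State Set $t^j_i=h(S)$.
  \State\label{line:break} Break $j$'s ties in favour of $S+i$, and all other bidders' ties in favour of $S$.
\EndFor
\State \Return $(\tb^j)_{j\in J}$, with $t^j_0=w(\bids^j)-\sum_{i\in[n]}t^j_i$.
\end{algorithmic}
\end{algorithm}

The function $h$ has a direct meaning. The other bidders can absorb at most $\sum_{k\ne j}\rho_k(X)$ units of the goods in $X$, so bidder $j$ must take the rest. As she can take at most $\rho_j(X+i)$ units from $X+i$, she has room for at most $h(X)$ units of good $i$. We will see that the smallest of these bounds is attained.

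\begin{example}
In Example~\ref{ex:intro}, the total weight is $4$, so $(t_0,t_1,t_2)=(2,1,1)$. Alice's sets are $\{1,2\}$ and $\{0,2\}$, and Bob's function is $\min\{|X|,2\}$. For Alice and good $1$, the values of $h$ on $\emptyset,\{0\},\{2\},\{0,2\}$ are $1,1,2,1$. She receives one unit, and choosing $S=\emptyset$ turns her sets into $\{1\}$ and $\{0,2\}$. For good $2$, the values on $\emptyset,\{0\},\{1\},\{0,1\}$ are then $1,0,2,1$. She receives none of it, and that unit is left for Bob.
\end{example}

\subsection{Breaking ties}

Breaking ties restricts a bidder to a face of her polytope.

\begin{lemma}
\label{lem:face}
Suppose a bidder's function $\rho$ is submodular. Breaking her ties in favour of $A$ turns it into the submodular function
\begin{equation}
\label{eq:face}
\rho^A(X)=\rho(X\cap A)+\rho(X\cup A)-\rho(A),
\end{equation}
and $P(\rho^A)=\{\xb\in P(\rho)\mid\xb(A)=\rho(A)\}$.
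\end{lemma}
\begin{proof}
If $I_\bid$ meets $A$, the contributions of $\bid$ to the last two terms of~\eqref{eq:face} cancel, and the first term counts $\bid$ exactly when $I_\bid\cap A$ meets $X$. Otherwise, only the middle term can count $\bid$, and it does so exactly when $I_\bid$ meets $X$. This proves the formula. Each of its terms is submodular in $X$.

We have $\rho^A\le\rho$ by submodularity, with equality at $\emptyset$ and $V$, so $P(\rho^A)\subseteq P(\rho)$. Any $\xb\in P(\rho^A)$ has $\xb(V\setminus A)\le\rho^A(V\setminus A)=\rho(V)-\rho(A)$, which forces $\xb(A)=\rho(A)$. Conversely, if $\xb\in P(\rho)$ and $\xb(A)=\rho(A)$, then $\xb(X)=\xb(X\cap A)+\xb(X\cup A)-\xb(A)\le\rho^A(X)$ for all $X$.
\end{proof}

\subsection{Settling one quantity}

\begin{lemma}
\label{lem:key}
Suppose the $\rho_k$ are submodular and a fractional allocation exists. Fix $j\in J$ and $i\in V$, choose $S$ as in line~\ref{line:sfm}, and break ties as in line~\ref{line:break}. Then
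\begin{enumerate}
\item[(i)] the new fractional allocations are exactly the old ones with $y^j_i=h(S)$, and
\item[(ii)] there is at least one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Throughout, $\rho_k$, $h$ and $s$ denote the functions before ties are broken. Every old fractional allocation satisfies
\begin{equation}
\label{eq:bound}
y^j_i=\yb^j(S+i)+\sum_{k\ne j}\yb^k(S)-\tb(S)\le h(S).
\end{equation}
Equality holds if and only if $\yb^j(S+i)=\rho_j(S+i)$ and $\yb^k(S)=\rho_k(S)$ for all $k\ne j$. By Lemma~\ref{lem:face}, this proves (i).

The new slack is $s'(X)=\rho_j^{S+i}(X)+\sum_{k\ne j}\rho_k^S(X)-\tb(X)$. Expand it using~\eqref{eq:face} and $\tb(X)=\tb(X\cap S)+\tb(X\cup S)-\tb(S)$. The good $i$ lies in $X\cup(S+i)$ in any case, and in $X\cap(S+i)$ only when $i\in X$. Collecting terms gives
\begin{equation}
\label{eq:key}
s'(X)=
\begin{cases}
s(X\cap S)+h(X\cup S)-h(S) & \text{if } i\notin X,\\
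s(X\cup S)+h(X\cap S)-h(S) & \text{if } i\in X.
\end{cases}
\end{equation}
Both expressions are non-negative, because $s\ge0$ and $S$ minimises $h$. Also $s'(V)=s(V)=0$. So (ii) follows from~\eqref{eq:hall}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{thm:main}
\textsc{TieBreak} solves the allocation problem using $n|J|$ minimisations of submodular functions on $n$ elements. Its running time is $O\bigl(n|J|(n|\bids|+T(n))\bigr)$.
\end{theorem}
\begin{proof}
At the start, the $\rho_k$ are submodular and a fractional allocation exists. Lemmas~\ref{lem:face} and~\ref{lem:key} show that this remains true after every pass. Take a fractional allocation $(\yb^j)_{j\in J}$ at the end. By Lemma~\ref{lem:key}(i), it was one at every earlier stage, and $y^j_i=t^j_i$ for all $j\in J$ and $i\in[n]$. Since $\yb^j(V)=w(\bids^j)$, it follows that $\yb^j=\tb^j$. So the output is a fractional allocation for the original input. Its entries are integers, because $h$ is integer-valued, and thus $\tb^j\in D_{\bids^j}(\pb)$ by Lemma~\ref{lem:demand}.

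In each of the $n|J|$ passes, $h$ is submodular on the $n$-element set $V\setminus\{i\}$. Evaluating $h$, and computing or updating all the sets $I_\bid$, each take time $O(n|\bids|)$.
\end{proof}

No cost has been moved into $T(n)$. Like the functions minimised by \textsc{Allocate} (after scaling), $h$ is evaluated in one pass through the bids and takes integer values of size $O(|\bids|)$.

\paragraph{Priorities.}
The pairs $(j,i)$ can be visited in any order. By~\eqref{eq:bound} and Lemma~\ref{lem:key}, each pass keeps precisely the remaining fractional allocations that maximise $y^j_i$. The output is therefore the lexicographically greatest solution for the chosen order.

\section{Conclusions and further work}

At fixed prices, a valid bid list describes a base polytope, and breaking ties selects one of its faces. One submodular minimisation finds faces that settle one quantity and keep the market clearing. Repeating this for every bidder and good proves the allocation theorem with a better running time bound.

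We have not compared the two algorithms experimentally, and the shortcuts in \textsc{Allocate} may save many minimisations on instances with few ties. It would also be interesting to know whether successive minimisations, whose objectives are closely related, can share their work.

\appendix

\section{The original algorithm}
\label{app:original}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that our lemmas also prove the theorem for \textsc{Allocate} itself. Like \citet{BGKL}, we assume here that $\pb$ is integral.

\textsc{Allocate} keeps a residual supply $\rb$, initially $\tb$, and a partial bundle $\mb^j$ for each bidder, initially $\bm 0$. Call two goods adjacent for bidder $j$ if one of her sets $I_\bid$ contains both. A \emph{demand cluster} $(I,j)$ is a connected component $I$ of this graph with $|I|\ge2$. A \emph{link good} is one that lies in at least two clusters, and the \emph{derived graph} joins each link good to the clusters that contain it. There are three procedures.

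\begin{enumerate}
\item \textsc{NonMarginals} deletes each bid whose set $I_\bid$ is a singleton $\{i\}$, and moves $w(\bid)\eb^i$ from $\rb$ to its owner's partial bundle. It runs at the start and at the end of every iteration.
\item \textsc{UnambiguousMarginals} takes a cluster $(I,j)$ with at most one link good, and deletes $j$'s bids with $I_\bid\subseteq I$. It moves from $\rb$ to $\mb^j$ all units of the non-link goods in $I$. If there is a link good, it also moves the quantity of that good which makes the total equal to the deleted weight.
\item \textsc{ShiftProjectUnshift} takes a link good $i$ and a cluster of a bidder $j$ that are consecutive on a cycle of the derived graph. It adds $\eb^i/10$ to $j$'s bids, and minimises $f_\bids(\qb)+\rb\cdot\qb$ for the resulting bids over the prices $\qb=\pb-\eb^S/10$, $S\subseteq V$. It then raises by $1$ each bid's values for the goods it demands at $\qb$, undoes the shift, and returns to $\pb$.
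\end{enumerate}
In the last procedure we read bids and prices modulo constant vectors. This merges the two families of prices $\pb\pm\eb^S/10$, $S\subseteq[n]$, of the original description.

While bids remain, each iteration runs procedure~2 or~3, found by walking in the derived graph without turning back. The walk either closes a cycle or reaches a dead end. Link goods have degree at least two, so a dead end is a cluster with at most one link good.

\begin{theorem}
\textsc{Allocate} solves the allocation problem in at most $n|J|$ iterations, and so in time $O\bigl(n|J|(\alpha(n)n|\bids|+T(n))\bigr)$.
\end{theorem}
\begin{proof}
Define $\rho_k$, $h$, $s$ and fractional allocations using the remaining bids and the supply $\rb$. We maintain the following invariant: the $\rho_k$ are submodular, a fractional allocation exists, and adding $(\mb^k)$ to any fractional allocation gives one for the original input. When no bids remain, every $P(\rho_k)$ is $\{\bm 0\}$, so the integral family $(\mb^k)$ is a solution.

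Procedure~1 only translates polytopes, by the vectors it moves, so it preserves the invariant.

In procedure~2, let $(\yb^k)$ be a fractional allocation. Breaking $j$'s ties in favour of $I$ changes nothing, so $\yb^j(I)$ equals the deleted weight $\rho_j(I)$ by Lemma~\ref{lem:face}. No other bidder's sets contain a non-link good $i\in I$, so likewise $y^k_i=0$ for $k\ne j$, and $y^j_i=r_i$. The moved vector $\zb$ is therefore the restriction of $\yb^j$ to $I$. Bidder $j$'s new function $\rho'_j(X)=\rho_j(X\setminus I)$ is submodular, and $\rho_j(X)=\rho_j(X\cap I)+\rho'_j(X)$. Hence $\yb^j-\zb\in P(\rho'_j)$ and $\zb+P(\rho'_j)\subseteq P(\rho_j)$, as the invariant requires.

In procedure~3, integrality means that goods outside $I_\bid$ trail by at least $1$. So at $\qb$ a bid demands the goods in $I_\bid$ that maximise $\eb^S+\eb^i$ if it is $j$'s, and $\eb^S$ otherwise. These goods become its new set $I_\bid$, and the bid stays integral. By the first equality in~\eqref{eq:phi}, the objective is a constant plus one tenth of the submodular function
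\[
\rho_j(S\cup\{i\})+\rho_j(S\cap\{i\})+\sum_{k\ne j}\rho_k(S)-\rb(S)=
\begin{cases}
h(S)&\text{if }i\notin S,\\
h(\emptyset)+s(S)&\text{if }i\in S.
\end{cases}
\]
If the chosen minimiser $S$ omits $i$, the procedure is exactly the step of Lemma~\ref{lem:key}. If it contains $i$, then $s(S)=0$ and $\emptyset$ minimises $h$. The procedure is then that step with minimiser $\emptyset$, followed by breaking everyone's ties in favour of $S$. The latter loses no fractional allocation, by Lemma~\ref{lem:face}, because zero slack forces $\yb^k(S)=\rho_k(S)$ for all $k$. In both cases the invariant is preserved.

To count iterations, consider the sum of $|I|-1$ over all clusters, which is at most $n|J|$. Procedure~1 does not change it, and procedure~2 lowers it. Procedure~3 can only split clusters, and we claim that it splits at least one. Let $S'$ be the minimiser of $h$ identified above. If no cluster splits, each of $j$'s clusters lies inside or outside $S'+i$, and every other cluster lies inside or outside $S'$. Follow the cycle from $i$, starting with $j$'s cluster. The next link good lies in $S'$, and hence so does each later one before we return to $i$. The last cluster is not $j$'s, as her clusters are disjoint, so it lies inside $S'$. But it contains $i\notin S'$, a contradiction.

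Finally, an iteration needs $O(n|\bids|)$ union--find and elementary operations, and at most two minimisations on $n$ elements, one with $0\in S$ and one with $0\notin S$.
\end{proof}

\end{document}
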